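# High-dimensional mean estimation with missing data: Short proofs of the statistical and computational limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit Gaussian mean estimation under realizable contamination, where each observation is deleted with an unknown probability, at most $\epsilon$, that may depend on its value. Verchand, Pensia, Haque and Kuditipudi determined the minimax rate for all dimensions, confidence levels and contamination levels. We give a short, self-contained proof of their theorem, with explicit constants. The upper bound uses one order statistic per direction. The lower bound uses one family of distributions, normalized by symmetry, and one data-processing inequality. We also give short proofs of strengthened forms of their two computational results for this problem. A convex program in $d$ variables replaces the sum-of-squares estimator, and Hölder's inequality yields the statistical query lower bound without its logarithmic loss.

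## 1 Introduction

When the chance of recording an observation depends on its value, the recorded data are biased, and without further assumptions the population mean is not identifiable. The realizable contamination model of Ma et al. [MVBWS24] limits this dependence. A fraction $1-\epsilon$ of the observations is always recorded, and the rest pass through an arbitrary missingness mechanism.

We work in the all-or-nothing version of the model. A point $X\sim P$ is revealed with probability $w(X)$ and is otherwise replaced by the symbol $\star$, where $w:\mathbf R^d\to[1-\epsilon,1]$ is unknown. Let $\mathcal R(P,\epsilon)$ be the set of resulting laws. If $P$ has density $p$, then $Q\in\mathcal R(P,\epsilon)$ exactly when the restriction of $Q$ to $\mathbf R^d$ has a density $f$ with

$$(1-\epsilon)\,p\le f\le p. \tag{1}$$

Given i.i.d. observations $Z_1,\dots,Z_n\sim Q\in\mathcal R(\mathsf N(\theta_\star,\sigma^2I_d),\epsilon)$, with $\sigma$ and $\epsilon$ known, we wish to estimate $\theta_\star$ in Euclidean norm.

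### 1.1 Contributions

**Minimax rate.** Our main contribution is a new proof of the minimax theorem of Verchand et al. [VPHK26, Theorem 3.1], restated as Theorem 1. The complete proof is in Appendices A and B.

Their upper bound analyzes a Kolmogorov projection in four regimes, changing the estimator in the last. We instead locate a single order statistic with a Chernoff bound.

Their lower bound treats a parametric term, a dimension term and a confidence term by three different arguments, and then merges them in four regimes. We obtain all three at once from a single divergence estimate.

**Efficient estimation.** Theorem 2 gives a polynomial-time estimator that uses no sum-of-squares machinery. It works under the sample size condition of [VPHK26, Section 4.3], and its error bound is smaller than the one there by a factor of at least $\sqrt\epsilon$.

**Computational lower bound.** Theorem 3 shows that statistical query (SQ) algorithms need exponentially many queries or tolerance $d^{-\Omega(\epsilon^2/\rho^2)}$ to detect a mean of norm $\rho$. The exponents in [VPHK26, DKP26] are smaller by a factor of order $\log(\epsilon/\rho)$.

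### 1.2 Further related work

**Missing data.** The model and its first rates are due to [MVBWS24]. In one dimension, Ma, Verchand, Gao and Samworth [MVGS26] obtain optimal confidence intervals from tail quantiles, and [VPHK26] credits the optimal univariate estimator to them. Luo and Gao [LG24] use tail quantiles under Huber contamination. Our estimator takes this idea from these works and combines directions over a net, as in [VPHK26]. What we add is a multiplicative analysis that is uniform in $\epsilon$ and in the confidence level.

Diakonikolas, Kane and Pittas [DKP26] prove an SQ lower bound and give a nearly matching algorithm. That algorithm already has sample exponent $\log^2(\frac1{1-\epsilon})/\rho^2$, which is of the same order as ours for $\epsilon\le1/2$ and better as $\epsilon\to1$. Its running time contains a dimension-free factor that is doubly exponential in this exponent, which ours avoids. Partially observed samples are studied in [CKK26].

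**Minimax lower bounds.** The idea of making a shifted Gaussian look standard on a slab is in both [VPHK26], which builds on [DGKPX26], and [DKP26]. The former renormalizes inside the slab. The latter centers the slab between the two means, as we do, and corrects the total mass by a continuity argument. We observe that, with the right scaling, no correction is needed. Our testing step combines the volume argument of [DW13] with the data-processing approach to Fano-type inequalities [Bir05, GMS20].

**Robust estimation.** Comparing empirical and Gaussian second moments of low-degree polynomials is a familiar device; see [DKS18]. Our SQ bound follows the hidden-direction method of [DKS17] and the counting argument of [FGRVX17]. Duality has been used for moment matching before, for instance in [DKPPS21].

#### Notation

We write $P_\theta=\mathsf N(\theta,I)$, with density $\phi_\theta$, and $P[f]=\int f\,dP$. The variable $G$ is standard normal, with density $\phi$ and survival function $\bar\Phi$. The norm $\|\cdot\|$ is Euclidean. For failure probability $\delta$, set

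$$\lambda=\log\frac1{1-\epsilon},\qquad \tau=\frac{\epsilon}{1-\epsilon}=e^\lambda-1,\qquad D=d+\log\frac1\delta,\qquad N=\frac{(1-\epsilon)n}{D}.$$

Note that $\epsilon\le\lambda\le\tau$.

## 2 Background

### 2.1 Minimax lower bounds

The minimax quantile is

$$\mathcal M_n(\delta)=\inf_{\widehat\theta}\ \sup_{\theta\in\mathbf R^d}\ \sup_{Q\in\mathcal R(\mathsf N(\theta,\sigma^2I_d),\epsilon)}\inf\bigl\{t\ge0:\ Q^{\otimes n}(\|\widehat\theta-\theta\|\le t)\ge1-\delta\bigr\}.$$

We use the symmetrized divergence $J(Q,Q')=\mathrm{KL}(Q,Q')+\mathrm{KL}(Q',Q)$. If an event has probability $p_1$ under $Q^{\otimes n}$ and $p_0$ under $Q'^{\otimes n}$, then tensorization and data processing give

$$nJ(Q,Q')\ge(p_1-p_0)\log\frac{p_1(1-p_0)}{p_0(1-p_1)}. \tag{2}$$

### 2.2 SQ lower bounds

An SQ algorithm with tolerance $\kappa$ accesses a distribution $P'$ through adaptive queries $f:\mathbf R^d\to[-1,1]$. Each query is answered by an arbitrary number within $\kappa$ of $P'[f]$. The algorithm solves a testing problem if it is correct with probability at least $2/3$, for every admissible $P'$ and every valid choice of answers.

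### 2.3 Gaussian polynomials

Only the computational results use the following form of Gaussian hypercontractivity [Nel73]; see also [OD14, Chapter 11]. If $f=\sum_jf_j$ is the Hermite decomposition of a square-integrable function of independent Gaussians, with $f_j$ of degree $j$, then for $q\ge2$,

$$\|f\|_q^2\le\sum_j(q-1)^j\|f_j\|_2^2. \tag{3}$$

In particular, a polynomial $p$ of degree at most $k$ satisfies $\|p\|_q\le(q-1)^{k/2}\|p\|_2$.

## 3 Information-theoretic limits of mean estimation

### 3.1 An algorithm via order statistics

By rescaling, we take $\sigma=1$ in all constructions and proofs. Suppose $N\ge256$, and set

$$\eta=\max\{\epsilon,\ 8/\sqrt N\}\le1,\qquad s=9D/\eta^2.$$

Define $a$ and $b$ by

$$(1-\epsilon)\,n\,\bar\Phi(a)=se^{\eta},\qquad n\,\bar\Phi(b)=se^{-\eta}. \tag{4}$$

Since $\bar\Phi(a)=9e^\eta/(\eta^2N)\le9e/64<1/2$, we have $0<a<b$.

Let $\mathcal V$ be a $1/2$-net of the unit sphere with $|\mathcal V|\le5^d$ [Ver18, Section 4.2]. Then $\|u\|\le2\max_{v\in\mathcal V}\langle v,u\rangle$ for every $u$. Let $Y_v$ be the $\lceil s\rceil$-th largest of the values $\langle v,Z_i\rangle$, counting missing observations as $-\infty$. The estimator $\widehat\theta$ is the point of least norm in

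$$\mathcal C=\bigl\{\theta:\ a\le Y_v-\langle v,\theta\rangle\le b\ \text{ for all }v\in\mathcal V\bigr\},$$

or zero if $\mathcal C$ is empty.

### 3.2 Main result

**Theorem 1.** *Let $\sigma>0$, $\epsilon\in[0,1)$, $\delta\in(0,1/2]$ and $n\ge256\,(d+\log\frac1\delta)/(1-\epsilon)$. Define*

$$r=\frac{\log\frac1{1-\epsilon}}{\sqrt{\log\Bigl(1+\frac{\epsilon^2}{1-\epsilon}\cdot\frac{n}{d+\log(1/\delta)}\Bigr)}}=\frac{\lambda}{\sqrt{\log(1+\tau^2N)}},$$

*read as its limit $\sqrt{D/n}$ when $\epsilon=0$. Then*

$$\frac{\sigma r}{48}\le\mathcal M_n(\delta)\le320\,\sigma r.$$

The upper bound is proved in Appendix A and the lower bound in Appendix B. We describe both ideas here.

For the upper bound, deletion changes a tail count by a factor of at most $e^\lambda$, and sampling changes it by a factor of at most $e^\eta$. Near height $b$, the logarithm of the Gaussian tail falls at rate about $b$. The order statistic is therefore confined to a window of width about $(\lambda+\eta)/b$, and this width is of order $r$.

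For the lower bound, we replace $\phi_\theta$ by $\phi_0$ wherever their log-ratio is at most $\lambda/2$ in absolute value. Both Gaussians give this set the same mass, so the result is a probability density. Inequality (2) then captures the dimension through the factor $1/p_0$ and the confidence level through the factor $1/(1-p_1)$.

The proof also covers the variant with an additional completely-at-random observation rate $q$. There the band in (1) becomes $[(1-\epsilon')U,\ U]$, with $U=q(1-\epsilon)+\epsilon$ and $\epsilon'=\epsilon/U$. The sample size enters our proofs only through binomial means and through $nJ$. Theorem 1 thus holds with $(\epsilon',Un)$ in place of $(\epsilon,n)$.

## 4 Computationally-efficient mean estimation

Throughout this section, $\sigma=1$ and $\epsilon\in(0,1)$.

### 4.1 Preliminaries

As in [VPHK26], the efficient estimator is analyzed against a stronger, adaptive adversary. Draw $X_1,\dots,X_n$ i.i.d. from $P_{\theta_\star}$. Independently, place each index in a set $I$ with probability $1-\epsilon$. The adversary inspects everything and reveals $(X_i)_{i\in T}$ for some $T\supseteq I$. This includes i.i.d. sampling from any member of $\mathcal R(P_{\theta_\star},\epsilon)$.

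Write $\widehat P[f]=\frac1n\sum_{i\in T}f(X_i)$, and let $\bar x$ be the mean of the revealed points. Let $\Pi_k$ be the space of polynomials on $\mathbf R^d$ of degree at most $k$.

### 4.2 An efficient estimator

Define

$$F(\theta)=\frac12\|\theta-\bar x\|^2+\max_{p\in\Pi_k\setminus\{0\}}\log\frac{P_\theta[p^2]}{\widehat P[p^2]}.$$

The maximum is the logarithm of a generalized eigenvalue of two moment matrices, and the quadratic term makes $F$ convex. The estimator $\widetilde\theta$ minimizes $F$, to additive accuracy $\tau$, over the ball of radius $R=\sqrt{2\tau}$ about $\bar x$. If the empirical moment matrix is singular, we output zero.

**Theorem 2.** *There is a universal constant $C$ such that the following holds. Let $k\ge1$ be an integer, let $\delta\in(0,1/3]$, and suppose that*

$$n\ge\frac{(Cd\log(1/\delta))^{2k}}{(1-\epsilon)\epsilon^2}.$$

*Then $\widetilde\theta$ can be computed in time polynomial in $n$, and with probability at least $1-3\delta$,*

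$$\|\widetilde\theta-\theta_\star\|\le\frac{7\tau}{\sqrt{2k-1}}.$$

The proof is in Appendix C. The sum-of-squares estimator of [VPHK26] takes $(kd\log(1/\delta))^{O(k)}/((1-\epsilon)\epsilon^2)$ samples and has error bound $8(\sqrt{\gamma_\epsilon/k}+\gamma_\epsilon/k)$, where

$$\gamma_\epsilon=\frac{(1+\epsilon)^2-(1-\epsilon)^3}{(1-\epsilon)^2}\ge\frac{4\tau^2}{\epsilon}.$$

Our bound is at most $3.5\sqrt{\epsilon\gamma_\epsilon/k}$. Theorem 2 therefore gives their guarantee for every $\epsilon$ and $k$, although for a different algorithm.

### 4.3 A computational lower bound

Let $P'$ be the law of an observation from some $Q\in\mathcal R(P_\mu,\epsilon)$, conditioned on not being missing. Consider testing

$$H_0:\mu=0\qquad\text{against}\qquad H_1:\|\mu\|\ge\rho.$$

**Theorem 3.** *Let $0<\rho\le\epsilon/12$ and $m=\lfloor\epsilon^2/(144\rho^2)\rfloor$. Any SQ algorithm that solves this problem with tolerance $\kappa\ge2d^{-(m+1)/8}$ makes at least $\frac13\lfloor e^{\sqrt d/4}\rfloor\,d^{-(m+1)/4}$ queries.*

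The proof is in Appendix D. The hypotheses in [VPHK26] are $\rho\le\epsilon/C$ and $d\ge((\epsilon/\rho)\log2d)^C$, for a large constant $C$. They force $d$ to be large and give $(m+1)\log d\le\sqrt d/2$. Theorem 3 then says that an algorithm making fewer than $2^{d^{1/3}}$ queries needs tolerance below $d^{-c\epsilon^2/\rho^2}$, for a universal $c>0$. This is their conclusion with the logarithm removed. Allowing $q<1$ only enlarges the set of possible laws $P'$.

## 5 Discussion

For $\epsilon\le1/2$ and $\rho\le\epsilon/12$, Theorems 2 and 3 both have exponent $\Theta(\epsilon^2/\rho^2)$ in the dimension, whereas the sample size in Theorem 1 is linear in $d$. As $\epsilon\to1$, our two computational bounds no longer match each other. We have treated only mean estimation, and make no claim about the covariance and regression theorems of [VPHK26].

## A Proof of the information-theoretic upper bound in Theorem 1

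**The set $\mathcal C$ contains $\theta_\star$.** Fix $v\in\mathcal V$, and let $B_t$ count the non-missing observations with $\langle v,Z_i-\theta_\star\rangle>t$. This count is binomial, and (1) and (4) give $\mathbb EB_a\ge se^\eta$ and $\mathbb EB_b\le se^{-\eta}$.

A binomial variable $B$ satisfies $\mathbb Ee^{uB}\le\exp\{(e^u-1)\mathbb EB\}$. Markov's inequality with $u=\mp\eta$ therefore yields

$$\mathbb P(B_a<s)\le e^{-s(e^\eta-1-\eta)},\qquad \mathbb P(B_b\ge s)\le e^{-s(e^{-\eta}-1+\eta)}.$$

Since $\eta\le1$, both bounds are at most $e^{-s\eta^2/3}=e^{-3D}$. Moreover, $2\cdot5^de^{-3D}\le\delta$. So with probability at least $1-\delta$, we have $B_b<s\le B_a$ for every $v\in\mathcal V$, which implies $\theta_\star\in\mathcal C$. On this event,

$$\|\widehat\theta-\theta_\star\|\le2\max_{v\in\mathcal V}\langle v,\widehat\theta-\theta_\star\rangle\le2(b-a).$$

**Bounding $b-a$.** We use the identity

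$$e^{t^2/2}\,\bar\Phi(t)=\int_0^\infty e^{-ty}\phi(y)\,dy.$$

The right side decreases in $t$, so by (4),

$$\frac{b^2-a^2}{2}\le\log\frac{\bar\Phi(a)}{\bar\Phi(b)}=\lambda+2\eta.$$

Inserting $ty\le(t^2+y^2)/2$ in the same identity gives $\bar\Phi(t)\ge e^{-t^2}/3$. As $\bar\Phi(b)\le s/n$, it follows that $b^2\ge\log x$, where

$$x=\frac{n}{3s}=\frac{\eta^2N}{27(1-\epsilon)}\ge\frac2{1-\epsilon}\ge2.$$

Since $a>0$, we conclude that

$$b-a\le\frac{b^2-a^2}{b}\le\frac{2(\lambda+2\eta)}{\sqrt{\log x}}.$$

It remains to substitute the value of $\eta$.

- If $\eta=\epsilon$, then $\lambda+2\eta\le3\lambda$, and $1+\tau^2N=1+27x/(1-\epsilon)\le16x^2\le x^6$. Hence $b-a\le6\sqrt6\,r$.
- Otherwise $\epsilon<\eta=8/\sqrt N\le1/2$, so $\lambda\le2\eta$ and $b-a\le80/\sqrt N$. Also, $\log(1+\tau^2N)\le\tau^2N$ gives $r\ge(1-\epsilon)/\sqrt N$. Hence $b-a\le160\,r$.

Thus $\|\widehat\theta-\theta_\star\|\le320\,r$ with probability at least $1-\delta$. ∎

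## B Proof of the information-theoretic lower bound in Theorem 1

### B.1 Lower bound construction

For $\theta\in\mathbf R^d$, let $\ell=\log(\phi_\theta/\phi_0)$ and $S=\{|\ell|\le\lambda/2\}$. Define

$$f_\theta=\phi_0\mathbf 1_S+\phi_\theta\mathbf 1_{S^c}.$$

Let $Q_\theta$ have density $e^{-\lambda/2}f_\theta$ on $\mathbf R^d$ and mass $1-e^{-\lambda/2}$ at $\star$. Note that $f_0=\phi_0$.

**Lemma 4.** *For every $\theta$, we have $Q_\theta\in\mathcal R(P_\theta,\epsilon)$. If $\gamma=\|\theta\|>0$, then*

$$J(Q_\theta,Q_0)\le12\gamma^2\exp\Bigl(\frac{\gamma^2}8-\frac\lambda2-\frac{\lambda^2}{32\gamma^2}\Bigr).$$

*Proof.* Let $Y=G+\gamma/2$. Since $\ell(x)=\langle\theta,x\rangle-\gamma^2/2$, the variable $\ell$ is distributed as $\gamma Y$ under $P_\theta$ and as $-\gamma Y$ under $P_0$. Hence $P_0(S)=P_\theta(S)$, and $f_\theta$ integrates to one. By the definition of $S$, we have $e^{-\lambda/2}\le f_\theta/\phi_\theta\le e^{\lambda/2}$. So $Q_\theta$ satisfies (1).

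The laws $Q_\theta$ and $Q_0$ agree on $S$ and at $\star$. Also,

$$(\phi_\theta-\phi_0)\,\ell=(\phi_\theta+\phi_0)\,\ell\tanh(\ell/2)\le\tfrac12(\phi_\theta+\phi_0)\,\ell^2.$$

With $t=\lambda/(2\gamma)$, we obtain

$$J(Q_\theta,Q_0)=e^{-\lambda/2}\int_{S^c}(\phi_\theta-\phi_0)\,\ell\le e^{-\lambda/2}\gamma^2\,\mathbb E\bigl[Y^2\mathbf 1_{|Y|>t}\bigr].$$

Now use $Y^2\le6e^{Y^2/16}$ and $\mathbf 1_{|Y|>t}\le e^{(Y^2-t^2)/8}$, followed by $Y^2\le2G^2+\gamma^2/2$. This gives

$$\mathbb E\bigl[Y^2\mathbf 1_{|Y|>t}\bigr]\le6e^{-t^2/8}\,\mathbb Ee^{3Y^2/16}\le6e^{-t^2/8+\gamma^2/8}\,\mathbb Ee^{3G^2/8}.$$

The last expectation equals $2$. ∎

### B.2 Completing the proof

We need two properties of the rate:

$$r^2e^{-\lambda^2/r^2}\le\frac Dn,\qquad r^2\le2+\lambda. \tag{5}$$

Both are immediate when $\epsilon=0$, so suppose $\epsilon>0$. For the first, let $M=\tau^2N=4\sinh^2(\lambda/2)\,n/D$, so that $M\ge\lambda^2n/D$. Then

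$$r^2e^{-\lambda^2/r^2}=\frac{\lambda^2}{(1+M)\log(1+M)}\le\frac{\lambda^2}{M}\le\frac Dn.$$

For the second, note that $M\ge\tau^2$. The quantity $\log(1+\tau^2)$ is at least $\lambda^2/2$ when $\lambda\le1$, and at least $\log(1+\tau)=\lambda$ when $\lambda\ge1$.

By Lemma 4 and (5), every $\theta$ with $\|\theta\|\le r/12$ satisfies

$$nJ(Q_\theta,Q_0)\le\frac{n}{12}\,e^{1/576}\,r^2e^{-\lambda^2/r^2}\le\frac D{11}. \tag{6}$$

Fix any estimator $\widehat\theta$, and let $E_\theta$ be the event $\|\widehat\theta-\theta\|\le r/48$. Suppose that $Q_\theta^{\otimes n}(E_\theta)\ge1-\delta$ for all $\theta$.

Draw $\theta$ uniformly from the ball of radius $r/12$ about the origin. Comparing volumes, it lands within $r/48$ of any given point with probability at most $4^{-d}$. By Fubini's theorem, some $\theta$ in this ball has $Q_0^{\otimes n}(E_\theta)\le4^{-d}$. Apply (2) with $p_1\ge1-\delta\ge1/2$ and $p_0\le4^{-d}\le1/4$:

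$$nJ(Q_\theta,Q_0)\ge\frac14\log\frac{3\cdot4^d}{8\delta}\ge\frac14\Bigl(d\log\frac32+\log\frac1\delta\Bigr)\ge\frac D{10}.$$

This contradicts (6). Hence $\mathcal M_n(\delta)\ge r/48$. ∎

## C Proof of the efficient upper bound in Theorem 2

Write $P_\star=P_{\theta_\star}$.

**Lemma 5.** *There are constants $\alpha,\beta>0$, depending only on $\epsilon$, with $\beta/\alpha\le1+2\tau$, such that under the assumptions of Theorem 2, with probability at least $1-3\delta$,*

$$\alpha P_\star[p^2]\le\widehat P[p^2]\le\beta P_\star[p^2]\qquad\text{for all }p\in\Pi_k. \tag{7}$$

*Proof.* Let $h=(h_1,\dots,h_K)$ be an orthonormal basis of $\Pi_k$ in $L^2(P_\star)$, where $K=\binom{d+k}{k}\le(2d)^k$. For a fixed set of $t$ indices, put $W=\frac1t\sum_ih(X_i)h(X_i)^\top-I_K$.

Each entry of $W$ is a centered polynomial of degree at most $2k$ in independent Gaussians. By (3), its variance is at most $9^k/t$. By (3) again, its $L^q$ norm is at most $(3q)^k/\sqrt t$. Minkowski's inequality then bounds the $L^q$ norm of $\|W\|_F$ by $K(3q)^k/\sqrt t$. Taking $q=2\log(1/\delta)$ in Markov's inequality gives

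$$\|W\|_{\rm op}\le e\,(12d\log(1/\delta))^k/\sqrt t\qquad\text{with probability at least }1-\delta.$$

Let $\zeta=\epsilon/10$. By a Chernoff bound, $|I|\ge(1-\zeta)(1-\epsilon)n$ with probability at least $1-\delta$. Apply the preceding display to $\{1,\dots,n\}$ and, conditionally on $I$, to $I$. For $C$ large enough, it gives $\|W\|_{\rm op}\le\zeta$ in both cases.

Since $I\subseteq T\subseteq\{1,\dots,n\}$ and $p^2\ge0$, the bounds (7) hold with $\alpha=(1-\epsilon)(1-\zeta)^2$ and $\beta=1+\zeta$. Finally, $\beta/\alpha\le(1+\epsilon)/(1-\epsilon)=1+2\tau$. ∎

The remaining argument is deterministic, given (7). The space $\Pi_k$ is translation invariant, so we may translate so that $\bar x=0$. Then

$$F(\theta)=\max_{p}\ \log\frac{P_0[e^{\langle\theta,x\rangle}p^2]}{\widehat P[p^2]}.$$

Each function under the maximum is convex in $\theta$ by Hölder's inequality, so $F$ is convex.

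**Feasibility.** Take $p(x)=1-\langle\theta_\star,x-\theta_\star\rangle$. Both $P_\star[p^2]$ and the average of $p$ over the revealed points equal $1+\|\theta_\star\|^2$. Since $\widehat P[1]\ge\alpha$, Jensen's inequality and (7) give

$$\alpha(1+\|\theta_\star\|^2)^2\le\widehat P[p^2]\le\beta(1+\|\theta_\star\|^2).$$

Hence $\|\theta_\star\|^2\le2\tau=R^2$, and $\theta_\star$ lies in the ball over which we minimize. Using (7) once more,

$$F(\widetilde\theta)\le F(\theta_\star)+\tau\le\tfrac12\|\theta_\star\|^2-\log\alpha+\tau. \tag{8}$$

**Accuracy.** Write $\widetilde\theta=\theta_\star+\Delta v$ with $\|v\|=1$ and $0\le\Delta\le2R$. Put $z=\langle v,x-\theta_\star\rangle$ and $\omega=\sqrt{2k-1}$, and take $p=z^{k-1}(z+\omega)$. The Gaussian moment formula gives

$$P_\star[p^2]=2(2k-1)!!,\qquad P_\star[zp^2]=2\omega\,(2k-1)!!.$$

So $z$ has mean $\omega$ under the probability measure proportional to $p^2\,dP_\star$. Jensen's inequality for this measure gives

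$$P_0[e^{\langle\widetilde\theta,x\rangle}p^2]=e^{\|\theta_\star\|^2/2}\,P_\star[e^{\Delta\langle v,x\rangle}p^2]\ge e^{\|\theta_\star\|^2/2+\Delta(\omega-R)}\,P_\star[p^2].$$

By (7), it follows that $F(\widetilde\theta)\ge\frac12\|\theta_\star\|^2+\Delta(\omega-R)-\log\beta$. Comparing with (8), we obtain

$$\Delta\,\omega\le\log(\beta/\alpha)+\tau+\Delta R\le3\tau+2R^2=7\tau.$$

**Running time.** A maximizing $p$ in the definition of $F(\theta)$ is a top generalized eigenvector of two $K\times K$ matrices. Their entries are empirical moments and explicit Gaussian moments. This $p$ yields the subgradient $P_\theta[xp^2]/P_\theta[p^2]$, whose norm is at most $\|\theta\|+3^k$ by Cauchy–Schwarz and (3).

For a convex function with subgradients bounded by $L$ on a ball of radius $R$, projected subgradient descent reaches accuracy $\tau$ in $O(1+R^2L^2/\tau^2)$ steps [Bub15, Theorem 3.2]. Here $L=R+3^k$, so $O(9^k/\epsilon)$ eigenvector computations suffice. Both $K$ and $9^k/\epsilon$ are at most $n$. ∎

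## D Proof of the computational lower bound in Theorem 3

### D.1 Moment matching

In this subsection, $\phi_0$ and $\phi_\rho$ are univariate. We write $H_j$ for the orthonormal Hermite polynomials.

**Lemma 6.** *There is a probability density $A$ on $\mathbf R$ with $|A/\phi_\rho-1|\le\epsilon/2$ whose first $m$ moments equal those of $\mathsf N(0,1)$.*

*Proof.* All norms are taken with respect to $\mathsf N(\rho,1)$. Let $q=2m\ge2$, with conjugate exponent $q'$. The likelihood ratio $L=\phi_0/\phi_\rho$ has the expansion $L(x)=\sum_j(-\rho)^jH_j(x-\rho)/\sqrt{j!}$. By (3),

$$\|L-1\|_q^2\le e^{2m\rho^2}-1\le4m\rho^2\le(\epsilon/6)^2.$$

Let $p$ have degree at most $m$. Hölder's inequality gives $\|p\|_2\le\|p\|_1^{1/3}\|p\|_4^{2/3}$, and (3) gives $\|p\|_4\le3^{m/2}\|p\|_2$. Together these imply $\|p\|_2\le3^m\|p\|_1$. Interpolating once more,

$$\|p\|_{q'}\le\|p\|_1^{1-1/m}\|p\|_2^{1/m}\le3\|p\|_1.$$

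Therefore

$$\Bigl|\int p\,(\phi_0-\phi_\rho)\Bigr|\le\|L-1\|_q\,\|p\|_{q'}\le\frac\epsilon2\,\|p\|_1.$$

By the Hahn–Banach theorem and $L^1$–$L^\infty$ duality, there is a function $g$ with $|g|\le\epsilon/2$ such that $\int pg\,\phi_\rho=\int p\,(\phi_0-\phi_\rho)$ for all such $p$. Take $A=(1+g)\phi_\rho$. The case $p=1$ shows that $A$ integrates to one. ∎

### D.2 Completing the proof

Let $u=A/\phi-1$. For a unit vector $v$, put $u_v(x)=u(\langle v,x\rangle)$, and let $P_{A,v}$ have density $(1+u_v)\phi_0$ on $\mathbf R^d$.

The ratio of this density to $\phi_{\rho v}$ lies in $[1-\epsilon/2,\ 1+\epsilon/2]$. After division by $1+\epsilon/2$, the density satisfies (1) with $p=\phi_{\rho v}$. So $P_{A,v}$ is admissible under $H_1$, while $P_0$ is admissible under $H_0$.

Lemma 6 gives $u=\sum_{j>m}c_jH_j$, with $\sum_jc_j^2\le\frac94e^{\rho^2}-1\le2$. For unit vectors $v$ and $w$, the standard identity $P_0[H_i(\langle v,x\rangle)H_j(\langle w,x\rangle)]=\mathbf 1_{i=j}\langle v,w\rangle^j$ then yields

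$$|P_0[u_vu_w]|\le2\,|\langle v,w\rangle|^{m+1}.$$

Two random sign vectors, scaled to unit length, satisfy $|\langle v,w\rangle|>d^{-1/4}$ with probability at most $2e^{-\sqrt d/2}$, by Hoeffding's inequality. A union bound therefore gives a family $\mathcal W$ of $\lfloor e^{\sqrt d/4}\rfloor$ unit vectors with pairwise inner products at most $d^{-1/4}$ in absolute value.

Fix a query $f$. Let $\mathcal B$ be the set of $v\in\mathcal W$ for which $P_{A,v}[f]-P_0[f]=P_0[fu_v]$ exceeds $\kappa$ in absolute value, and let $\xi_v$ be the sign of this difference. By Cauchy–Schwarz,

$$|\mathcal B|^2\kappa^2\le P_0\Bigl[\Bigl(\sum_{v\in\mathcal B}\xi_vu_v\Bigr)^2\Bigr]\le2|\mathcal B|+2|\mathcal B|^2d^{-(m+1)/4}\le2|\mathcal B|+\frac{|\mathcal B|^2\kappa^2}{2}.$$

Hence $|\mathcal B|\le4/\kappa^2\le d^{(m+1)/4}$.

Let the oracle answer $P_0[f]$ whenever this is a valid answer. Suppose that the algorithm makes fewer than $\frac13|\mathcal W|\,d^{-(m+1)/4}$ queries. For each value of its internal randomness, its run under $P_{A,v}$ then coincides with its run under $P_0$ for more than two thirds of the $v\in\mathcal W$.

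If the algorithm accepts $H_0$ with probability at least $2/3$ under $P_0$, it must therefore accept $H_0$ with probability greater than $1/3$ under some $P_{A,v}$. So it does not solve the testing problem. ∎
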